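# Location and multiplicity of the conjugate points of Kerr light rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light rays around a Kerr black hole are integrable, yet what is known about where they focus rests on numerical surveys and on expansions. The problem is solved here, for every spin, along all rays that reach infinity. Their conjugate points are simple, and the $n$-th one lies between the $n$-th polar turning point and the end of the $n$-th polar half period. The proof compares two Weierstrass functions with the same invariant $g_2$. For nearly extremal spin, some rays confined near the hole are shown to carry double conjugate points, contrary to a statement in the literature. The number of images of each order follows exactly when source and observer are equatorial.

## Nomenclature

| | |
|---|---|
| $a, M, r_+$ | Spin, mass and horizon radius, $0<a\le M$ |
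| $C, \Phi_m$ | Shifted Weierstrass function and its cubic |
| $D$ | Jacobi determinant |
| $E, L, K, Q$ | Constants of motion, $Q=K-(L-aE)^2$ |
| $H_\tau$ | Symmetric form on polynomials of degree at most one |
| $j(\tau), k(\tau)$ | Numbers of polar and radial turning points in $(0,\tau]$ |
| $N(\tau)$ | Number of conjugate points in $(0,\tau]$, with multiplicity |
| $R, X$ | Radial and polar quartics |
| $T$ | Polar half period |
| $u_n$ | Time of the $n$-th polar turning point |
| $x, \xi$ | $a\cos\theta$ and its amplitude |
| $\tau$ | Mino time, with $'=d/d\tau$ |

## I. Introduction

The conjugate points of light rays form the caustics of a gravitational lens and fix the parity of its images [1]. Their multiplicities govern the singularities of Green functions [2]. In the Kerr spacetime they also constrain the event horizon of an extreme mass ratio merger [3, 4].

Kerr geodesics are separable [5, 6] and can be written with Weierstrass functions [7], and the Jacobi equation can be integrated by linearizing the constants of motion [8]. These solutions do not by themselves locate the zeros of the Jacobi fields. The caustics have instead been studied numerically [9] and by expansions for large distance [10] or small spin [11]. In the most complete survey, Bozza [12] found numerically, for a distant observer, one critical point between any two consecutive polar turning points. Harte and Drivas [2] state that all conjugate points on Kerr light rays are simple. Gadioux, Hennigar and Reall [4] found, perturbatively and numerically, that mirror-symmetric horizon generators leave the horizon before they meet. Image counts for equatorial sources were recently computed by Zhu [13].

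In this paper Bozza's rule is proved and sharpened, for every spin and order, along every ray that reaches infinity or a radius larger than $4M$ (Theorem 1). The statement of Harte and Drivas is thereby proved for these rays, but it is shown to be false in general (Theorem 2). The finding of [4] is proved with no expansion, and an exact image count is obtained (Theorem 3). To my knowledge these results are new.

Interlacing conjugate points with the turning points of separated coordinates is an idea used by Itoh and Kiyohara on ellipsoids [14]. In the Kerr case the two coordinates move on different elliptic curves. The main step is an identity which turns their comparison into an integral of a square.

## II. Problem formulation

Set $x=a\cos\theta$, $\Sigma=r^2+x^2$ and $\Delta=r^2-2Mr+a^2$. In the exterior $r>r_+$ the metric is

$$g=-\frac{\Delta}{\Sigma}(dt-a\sin^2\!\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2+\frac{\Sigma\,dr^2}{\Delta}+\frac{\Sigma\,dx^2}{a^2-x^2}. \tag{1}$$

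A *ray* is a null geodesic, maximally extended in the exterior. Mino time is defined by $d(\text{affine parameter})=\Sigma\,d\tau$. Introduce

$$P(s)=E(s+a^2)-aL,\qquad F(s)=P(s)^2-K(s+a^2)=E^2s^2+c_2s+c_0,$$

so that $c_0=-a^2Q$, and put $m=2MK$. For a polynomial $q(s)$ write $q_r=q(r^2)$ and $q_x=q(-x^2)$. The equations of motion are

$$r'^2=R(r)=F(r^2)+mr,\qquad x'^2=X(x)=-F(-x^2), \tag{2}$$

$$t'=\frac{(r^2+a^2)P_r}{\Delta}-P_x,\qquad \phi'=\frac{aP_r}{\Delta}-\frac{aP_x}{a^2-x^2}, \tag{3}$$

together with $r''=\tfrac12\partial_rR$ and $x''=\tfrac12\partial_xX$.

### A. The polynomials $R$ and $X$

If $Q>0$, then $F$ has exactly one negative root $-\xi^2$, and $x$ travels from $-\xi$ to $\xi$ in a time $T$. The positive zeros of $x'$ are $u_n=u_1+(n-1)T$, with $0<u_1\le T$.

If $Q=0$ and $c_2<0$, the ray is equatorial. In this case set $T=\pi/\sqrt{-c_2}$, which is the limiting half period, and $u_n=nT$.

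Rays of these two kinds are called *oscillating*. All other rays have $F(s)>0$ for $s>0$. For $Q<0$ this follows from the convexity of $F$, since $F(-x^2)\le0<F(0)$.

Let $Q>0$, so that $R(0)<0\le R(r_+)$. If $r$ has a strict minimum $r_4$, then $R$ has four real roots

$$r_1<0<r_2\le r_3<r_4,\qquad r_1+r_2+r_3+r_4=0, \tag{4}$$

and the ray goes to infinity at both ends. Hence $k\le1$ on every ray with $Q>0$.

A ray is called *recaptured* if $r$ has a strict maximum. This includes all rays with $E=0$. A recaptured ray has $Q\ge0$ and stays in $r\le4M$. Indeed, at the maximum the inequality $\frac r2\partial_rR-R<0$ gives $E^2r^3\le MK$, while

$$|E|r^2=|P_r-P(0)|\ge\sqrt K(\sqrt\Delta-a).$$

Therefore $\sqrt\Delta\le a+\sqrt{Mr}$, which implies $r\le4M$.

### B. Conjugate points

Jacobi fields orthogonal to a ray, taken modulo its tangent, solve a symmetric $2\times2$ system. Let $D(\tau)$ be the determinant of the solution which vanishes at $\tau=0$ and has unit affine derivative there. The zeros of $D$ are the conjugate points, and their orders are the multiplicities.

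By the Morse index theorem [15, Ch. 10], $N(\tau-)$ is the index of the segment $[0,\tau]$. Two standard consequences will be used:

- **(i)** For a convergent sequence of segments, $N(\tau-)\le\liminf N_i(\tau)\le\limsup N_i(\tau)\le N(\tau)$.
- **(ii)** The index of a segment is at least the sum of the indices of non-overlapping subsegments.

A ray is called *generic* if $ELKQ\,r'(0)x'(0)\ne0$. Generic rays are dense.

## III. Conjugate points as zeros of a determinant (implicit solution)

Take a generic ray. For polynomials $q,p$ of degree at most one, define

$$H_\tau(q,p)=\int_0^\tau\left(\frac{q_rp_r}{R}+\frac{q_xp_x}{X}\right)d\tau. \tag{5}$$

The integrand has double poles at the turning times. They have no residue, because each coordinate is even about its turning times. In all such integrals the path goes round the poles.

### A. The Jacobi determinant

Vary $E$ and $L$, keeping $K$ and the initial point fixed. Then $\delta P=q$ is an arbitrary polynomial of degree at most one. Linearizing Eq. (2) gives $(\delta r/r')'=\delta R/(2R)$, and likewise for $x$. Thus

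$$\delta r=r'I_r,\qquad \delta x=x'I_x,\qquad I_r=\int_0^\tau\frac{P_rq_r}{R}\,d\tau,\qquad I_x=-\int_0^\tau\frac{P_xq_x}{X}\,d\tau .$$

To $p(s)=p_1(s+a^2)-ap_2$ associate the coordinate $y_p=p_1t-p_2\phi$. By Eq. (3), $y_p'=P_rp_r/\Delta-P_xp_x/(a^2-x^2)$. Using $P_r^2-R=K\Delta$ and $P_x^2+X=K(a^2-x^2)$, one checks by differentiation that

$$\delta y_p=I_r\frac{P_rp_r}{\Delta}-I_x\frac{P_xp_x}{a^2-x^2}-KH_\tau(q,p).$$

Subtract $I_x$ times the tangent, and note that $I_r-I_x=H_\tau(q,P)$. The resulting Jacobi field $J$ has components

$$\delta x=0,\qquad \delta r=r'H_\tau(q,P),\qquad \delta y_p=H_\tau(q,P)\frac{P_rp_r}{\Delta}-KH_\tau(q,p).$$

The first two one-forms in Eq. (1) are $dy_p$ for $p=s+x^2$ and $a\,dy_p$ for $p=s-r^2$. Put $\eta_1=H_\tau(q,s+x^2)$ and $\eta_2=H_\tau(q,s-r^2)$. Then $\Sigma H_\tau(q,P)=P_r\eta_1-P_x\eta_2$, and substitution in Eq. (1) gives

$$\Sigma\,g(J,J)=\frac{R(P_r\eta_1-P_x\eta_2)^2-(R\eta_1-P_rP_x\eta_2)^2}{\Delta}+K^2(a^2-x^2)\eta_2^2=K(R\eta_1^2+X\eta_2^2).$$

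The fields with $q=s$ and $q=1$ therefore span an area $K|r'x'\det H_\tau|$, the determinant being taken in the basis $(s,1)$. As $\tau\to0$ one has $\det H_\tau\sim\Sigma^2\tau^2/(RX)$ and $D\sim\Sigma^2\tau^2$. By analyticity,

$$D(\tau)=r'(0)\,x'(0)\,r'(\tau)\,x'(\tau)\det H_\tau . \tag{6}$$

### B. Counting the zeros

The form $H_\tau$ is positive definite for small $\tau>0$, and its poles are simple. Since $r^2\ne-x^2$, its derivative is positive definite, with a locally uniform lower bound. By Rellich's theorem [16, Ch. II], its eigenvalues are locally meromorphic in $\tau$. They increase, and their zeros and poles are simple.

Let $\iota(H_\tau)$ be the number of negative eigenvalues. Across any time, $\iota$ changes by minus the order of $\det H_\tau$ at that time. Eq. (6) then gives, away from turning times,

$$N(\tau)=j(\tau)+k(\tau)-\iota(H_\tau). \tag{7}$$

### C. Rays that do not oscillate

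Consider a segment on which $F(r^2)>0$, so that $k=0$. By (i) it may be assumed generic. Lower the mass from $M$ to $0$, keeping $a,E,L,K$, the initial point and the final radius fixed.

The radial part of $H$ is $\int q_r^2R^{-3/2}|dr|$, and it increases. The Mino length also increases, and with it the polar part, except at poles. At a pole $j$ gains one and $\iota$ gains at most one. Hence $N=j-\iota$ never decreases. At zero mass the metric is flat and $N=0$. Non-oscillating rays therefore have no conjugate points.

## IV. The determinant in terms of Weierstrass functions (explicit solution)

In this section $Q>0$ and $E\neq0$, and the ray is normalized so that $E^2=1$.

### A. The radial integral

Let $z'^2=f(z)=c_4z^4+c_2z^2+mz+c_0$, and put $z_0=z(0)$. The formula of Biermann and Weierstrass [17, §20.6] states that

$$\wp(\tau)=\frac{z'z_0'+f(z_0)}{2(z-z_0)^2}+\frac{\partial_zf(z_0)}{4(z-z_0)}+\frac{\partial_z^2f(z_0)}{24},$$

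and that $z$ is a rational function of $\wp$ and $\wp'$. The invariants are

$$g_2=c_4c_0+\frac{c_2^2}{12},\qquad g_3=\frac{c_4c_2c_0}{6}-\frac{c_2^3}{216}-\frac{c_4m^2}{16}.$$

In terms of $C=4\wp+\frac23c_2$ this reads

$$C=\left(\frac{z'+z_0'}{z-z_0}\right)^2-c_4(z+z_0)^2,\qquad C'^2=\Phi_m(C)=C\big((C-c_2)^2-4c_4c_0\big)+c_4m^2. \tag{8}$$

The function $C$ decreases from $+\infty$ to the largest real root of $\Phi_m$ in a time $\omega_m\le\infty$.

Take $z=r$, $c_4=1$ and $0<\tau<\omega_m$. For $q=\beta s+\alpha$, vary the quartic by $\delta f=-q(z^2)^2$, with $z_0$ fixed. Expansion gives

$$\delta\Phi_m=C\,w(C)^2-\beta^2\Phi_m,\qquad w(C)=2\alpha+\beta(C-c_2). \tag{9}$$

The variation of $C$ can now be computed in two ways. The differential equation in Eq. (8) gives

$$\delta C=C'\int_0^\tau\frac{\delta\Phi_m}{2\Phi_m}\,d\tau .$$

In the algebraic expression for $C$, the endpoint moves by $\delta r=-\frac12r'\int_0^\tau q_r^2/R\,d\tau$. At fixed endpoints each velocity changes by $-q_r^2/(2r')$, and $\delta c_4=-\beta^2$. Collecting terms,

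$$\delta C=-\frac{C'}2\int_0^\tau\frac{q_r^2}{R}\,d\tau-\frac{\ell(q)^2}{r_0'r'(r-r_0)^2},\qquad \ell(q)=q(r_0^2)\,r'+q(r^2)\,r_0' ,$$

where $r_0=r(0)$. Equating the two expressions yields

$$\int_0^\tau\frac{q_r^2}{R}\,d\tau=\beta^2\tau-\int_0^\tau\frac{Cw^2}{\Phi_m}\,d\tau+\frac{2\,\ell(q)^2}{r_0'r'\,(r-r_0)^2\,|C'|}. \tag{10}$$

The radial endpoints enter only through the last term, which has rank one and the sign of $r_0'r'$. Write $H_\tau(q,q)$ as the sum of that term and

$$G_\tau(q)=\beta^2\tau-\int_0^\tau\frac{Cw^2}{\Phi_m}\,d\tau+\int_0^\tau\frac{q_x^2}{X}\,d\tau. \tag{11}$$

### B. The polar integral

The function $z=ix$ solves the same equation with $m=0$, so the two motions share $g_2$. Since $c_0<0$, the only real root of $\Phi_0$ is $0$.

From $x(T)=-x(0)$ and $x'(T)=-x'(0)$, Eq. (8) shows that the polar function $C$ vanishes at $T$. Thus $\omega_0\le T$. Conversely $2\omega_0$ is a period of $x$, so $\omega_0\ge T$. Hence

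$$T=\int_0^\infty\Phi_0^{-1/2}\,dC .$$

Apply the same variation, for which $\delta X=q_x^2$, and assume $x'(0)\neq0$. Differentiating $x(T)=-x(0)$ and using Eq. (9) gives

$$\int_0^T\frac{q_x^2}{X}\,d\tau=-2\,\delta T=\int_0^\infty\frac{Cw^2}{\Phi_0^{3/2}}\,dC-\beta^2T. \tag{12}$$

### C. Comparison after half a period

If the ray lasts longer than $T$, then $T<\omega_m$. There are two cases.

Suppose first that $R$ has four real roots. The roots of $\Phi_m$ are then the real numbers $-(r_i+r_l)^2$. The largest one, $C_1$, is negative because $\Phi_m(0)>0$. The cubic is convex on $[C_1,\infty)$, so its first and second derivatives are smaller at $C_1$ than at $0$. Hence $\Phi_m(C_1+y)<\Phi_0(y)$ for $y>0$, and $\omega_m>T$.

Otherwise $R$ has exactly two real roots, and the larger one, $r_*$, lies in $(0,r_+]$. Counting time from $r_*$, one has [17, §20.6]

$$r=r_*+\frac{\partial_rR(r_*)}{4\wp-\frac16\partial_r^2R(r_*)}.$$

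As $\wp'(\omega_m)=0$, the monotone motion from $r_*$ to infinity takes at most $\omega_m$. So again $T<\omega_m$.

Since $\Phi_m=\Phi_0+m^2$, the radial function $C$ reaches $0$ before time $T$, and so $C(T)<0$. Eqs. (11) and (12) now combine into the central identity

$$G_T(q)=\int_0^\infty C\,w^2\left(\Phi_0^{-3/2}-\Phi_m^{-3/2}\right)dC+\int_{C(T)}^0|C|\,w^2\,\Phi_m^{-3/2}\,dC . \tag{13}$$

Both terms are positive for every $q\ne0$.

The form $G_\tau$ does not involve $r(0)$. It is continuous in $\tau$, in the constants of motion and in the polar initial data. Thus there is $\varepsilon>0$ such that, for all nearby data, $u_1<T-2\varepsilon$ and $G_\tau$ is positive definite on $[T-2\varepsilon,T]$.

On a generic ray the rank-one term is nonnegative if $k=0$, and it creates at most one negative eigenvalue if $k=1$. Therefore $\iota(H_\tau)\le k$ for almost all $\tau$ in that interval, and Eq. (7) gives $N\ge j=1$. By (i) the conclusion extends to non-generic rays.

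**Proposition.** *A ray with $Q>0$, $E\ne0$ and $x'(0)\ne0$, defined on $[0,T]$, has a conjugate point in $(0,T-\varepsilon]$. The number $\varepsilon>0$ is independent of $r(0)$ and locally uniform in the remaining data.*

## V. The sequence of conjugate points

It remains to show that a radial minimum creates no additional conjugate point. Consider a generic segment with $Q>0$ which contains a minimum, and choose units with $E^2=r_4=1$.

By Eq. (4), the numbers $\sigma=r_2+r_3$ and $\rho=r_2r_3$ satisfy $0<\sigma<2$ and $0<\rho\le\sigma^2/4$. Moreover $R=r^4-Ar^2+mr-d$, with

$$A=1+\sigma+\sigma^2-\rho,\qquad m=\sigma(1+\sigma+\rho),\qquad d=\rho(1+\sigma).$$

Write $F=(s-s_1)(s+\xi^2)$, and take the test polynomial $q^*=s+\xi^2$. Its polar integrand is bounded:

$$\frac{(q_x^*)^2}{X}=\frac{\xi^2-x^2}{s_1+x^2}\le\kappa:=\frac{d}{s_1^2}\le\frac{d}{A^2}\le\frac\sigma4. \tag{14}$$

For the radial part introduce $W=\frac r2\partial_rR-R=r^4-\frac m2r+d$. Since $(r/r')'=-W/R$ and $r'(0)<0<r'(\tau)$,

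$$\int_0^\tau\frac WR\,d\tau=-\left[\frac r{r'}\right]_0^\tau<0. \tag{15}$$

The number $W(1)=\frac12(2+\sigma)(1-\sigma+\rho)$ is positive and increases with $\rho$, while $\frac38m-d$ decreases with $\rho$. Evaluating both at $\rho=\sigma^2/4$ gives

$$\frac{3m}{8}-d\ \ge\ \frac{\sigma(2-\sigma)(6+5\sigma)}{32}\ \ge\ \frac{\sigma(2-\sigma)(4-\sigma^2)}{32}\ \ge\ \kappa W(1).$$

For $r\ge1$ one has $r^4-r\ge\frac34(r^4-1)$. Also $R\le r^4-1$, because $2A-m=\sigma^2+(2+\sigma)(1-\rho)>0$. Consequently

$$W-W(1)r^4=\tfrac m2(r^4-r)-d(r^4-1)\ge\kappa W(1)R .$$

Since $q_r^*\le q^*(1)r^2$ and $q^*(1)\ge1$, it follows that

$$(q^*_r)^2+\kappa R\le\frac{q^*(1)^2}{W(1)}\,W,$$

with equality at $r=1$. The difference of the two sides, divided by $R$, is thus regular at the turning point, and the inequality may be integrated. With Eqs. (14) and (15) this gives $H_\tau(q^*,q^*)<0$.

Hence $\iota\ge k$, and Eq. (7) gives $N\le j$ on every generic segment with $Q>0$ and no radial maximum.

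Now take any compact segment of an oscillating ray that is not recaptured. It is a limit of such generic segments, and the approximation can be chosen so that $u_1$ converges:

- If $x'(0)=0$, start the approximating rays just after a polar turning point. This also covers equatorial rays, after a small increase of $K$.
- If $r$ is constant, the orbit is an unstable spherical photon orbit. A small increase of $K$ splits the double root of $R$, and the approximating rays are started just outside the larger root.

By (i), $N\le j$ holds in the limit. For recaptured rays, Eq. (7) and the same limit give $N\le j+1$.

In the other direction, apply the Proposition to $n$ consecutive half periods. By (ii), $N(nT-)\ge n$ whenever $E\ne0$ and $u_1<T$. By (i), $N(nT)\ge n$ on every oscillating ray. Since the intervals $[u_n,nT]$ are disjoint, the following has been proved.

**Theorem 1.** *Let $0<a\le M$. A non-oscillating ray has no conjugate points. On an oscillating ray that is not recaptured,*

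$$\lfloor\tau/T\rfloor\le N(\tau)\le j(\tau).$$

*All its conjugate points are simple, and the $n$-th one occurs at a time*

$$u_n\le\tau_n\le nT,$$

*with $\tau_n=nT$ if and only if $u_1=T$. This covers every oscillating ray that reaches a radius larger than $4M$. On a recaptured ray, $\lfloor\tau/T\rfloor\le N(\tau)\le j(\tau)+1$.*

In particular, an image seen from $r>4M$ whose ray has $j$ polar turning points has Morse index $j$ or $j-1$. The caustic of such an observer contains no umbilic point, that is, no point where the lens map has corank two.

## VI. Use of the new solution

### A. Double conjugate points

Let $Q>0$ and $r'(0)\ne0$, and let $x'(0)\to0$ in Eq. (6), using the basis $(q^*,1)$ with $q^*=s+\xi^2$. The entries involving $q^*$ stay bounded, while $x'(0)H_\tau(1,1)\to1/x''(0)$. For a ray starting at a polar turning point, therefore,

$$D(\tau)=\frac{r'(0)\,r'(\tau)\,x'(\tau)}{x''(0)}\,H_\tau(q^*,q^*). \tag{16}$$

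The factor $x'$ vanishes at $2T$. If $H_{2T}(q^*,q^*)=0$ as well, the conjugate point at $2T$ is double.

To arrange this, take $a=M=K=1$, $E=e/2$ and $L=e-h$, with $0<e<1$ and $h>0$ small. With $r=1+hv$, Eq. (2) tends, as $h\to0$, to

$$v'^2=(1+ev)^2-v^2,\qquad x'^2=1-x^2-\tfrac14e^2(1+x^2)^2 .$$

Start at a polar turning point, and choose the radial phase so that $r$ is maximal at time $T$. In the limit,

$$v=\frac{e+\cos\nu(\tau-T)}{\nu^2},\qquad \nu=\sqrt{1-e^2}.$$

The segment $[0,2T]$ lies in the exterior $v>0$ provided $\nu T<\frac\pi2+\arcsin e$. Under this condition,

$$h^2H_{2T}(q^*,q^*)\longrightarrow q^*(1)^2\int_0^{2T}\frac{d\tau}{v'^2}=-2\nu\,q^*(1)^2\cot\nu T. \tag{17}$$

The limiting value of $\nu T$ is continuous in $e$. It tends to $\pi$ as $e\to0$ and to $0$ as $e\to1$. Choose $e_2$ with $\nu T<\pi/2$, and let $e_1$ be the largest $e<e_2$ at which $\nu T=\frac\pi2+\frac12\arcsin e$.

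On $[e_1,e_2]$ the segments lie in the exterior, and the convergence in Eq. (17) is uniform. The limit is positive at $e_1$ and negative at $e_2$. These strict inequalities hold for some fixed small $h$, and they persist when $a$ is lowered slightly with $E,L,K$ unchanged. The intermediate value theorem then supplies a zero of $H_{2T}(q^*,q^*)$.

**Theorem 2.** *There is $a_0<M$ such that, for every $a\in(a_0,M]$, the Kerr exterior contains a ray with a conjugate point of multiplicity two.*

On these rays $N(2T)=3=j(2T)+1$, so the last bound of Theorem 1 is sharp. By the rules of [2], the four-fold cycle of Green function singularities holds along all rays that are not recaptured, and fails along these.

### B. The meeting of mirror-symmetric rays

Consider two rays with $Q>0$ and $E\neq0$ which leave one event and differ only in the sign of $x'(0)\ne0$. They meet again at $\tau=T$, because Eq. (3) depends on $x$ only through $x^2$. By the Proposition, each has already passed a conjugate point. The meeting point is thus timelike separated from the vertex and does not belong to its cut locus.

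The same conclusion holds for rays issued from a point at infinity, which takes a finite Mino time to reach. Since $\varepsilon$ is independent of $r(0)$, the Proposition can be applied from an initial time close to zero. It gives a pair of conjugate points strictly before the meeting.

An event horizon is achronal. In the merger model of [3], these generators have therefore left the horizon before they meet. This proves the finding of [4] throughout the exterior, for every spin and inclination.

### C. The number of equatorial images

Place the vertex on the equator, at $r_o>4M$ and $\phi=0$, and normalize $E=1$. A ray leaving the equatorial plane returns to it at the times $nT$. Fix $n\ge1$, and let $\mathbb D$ be the closed hemisphere of directions with $x'(0)\ge0$.

On $\mathbb D$ define $\hat r=r(nT)$ if the ray lasts that long. Otherwise, and for non-oscillating rays, let $\hat r$ be the radius $r_+$ or $\infty$ at which the ray ends. A ray that reaches $r_+$ in finite time has $R(r_+)>0$, and $T\to\infty$ at non-oscillating directions. Hence $\hat r:\mathbb D\to[r_+,\infty]$ is continuous.

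Where $r_+<\hat r<\infty$, put $\hat\phi=\phi(nT)-n\pi\operatorname{sgn}L$. This is continuous across $L=0$, since each close passage by the axis contributes $\pm\pi$.

In the interior of $\mathbb D$, Theorem 1 shows that $nT$ is not a conjugate time. As $E\ne0$, the light cone projects onto space by a local diffeomorphism there. As $x'(nT)\ne0$, the map $(\hat r,\hat\phi)$ is also a local diffeomorphism.

On the boundary of $\mathbb D$, the oscillating rays have $b^2=L^2-a^2>0$, $T=\pi/b$ and $R=r^4-b^2r^2+mr$, with $m=2M(L-a)^2$. Differentiation gives

$$\frac{\partial\hat r}{\partial L}=-\frac{L\,r'(nT)}{b^2}\int_0^{nT}\frac VR\,d\tau,\qquad V=r^4-\frac aL\,mr. \tag{18}$$

The function $V$ is positive along the ray. For $L<0$ this is clear. For $L>a$, the conditions $R\ge0$ and $P_r>0$ give $L-a\le r^2/(a+\sqrt\Delta)$, whence

$$\frac{am}{L}\le\frac{2Ma\,r^4}{(a+\sqrt\Delta)(r^2+a^2+a\sqrt\Delta)}<r^3 .$$

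The integral in Eq. (18) is therefore positive if $k=0$.

At a radial minimum with $L>a$, one has $L-a=r^2/(a+\sqrt\Delta)\ge r>a$. So $a/L<1/2$ whenever there is a minimum, and $V/W$ is positive and decreasing in $r$, where $W=r^4-\frac m2r$. Comparison with Eq. (15), as in Section V, shows that the integral is negative if $k=1$.

In both cases $r'(0)\,r'(nT)\int V/R\,d\tau>0$. This product keeps a positive limit when an endpoint tends to the turning point, because $V>0$ there.

Parametrize the boundary by an angle $\vartheta$, with

$$L-a=\frac{r_o^2\sin\vartheta}{\sqrt{\Delta(r_o)}+a\sin\vartheta},\qquad r'(0)=P(r_o^2)\cos\vartheta .$$

Then $dL/d\vartheta$ is a positive multiple of $r'(0)$, so $d\hat r/d\vartheta$ has the sign of $-L$. Thus $\hat r$ goes from $\infty$ to $r_+$ on $[0,\pi]$ and back on $[\pi,2\pi]$. It takes each value $r_s\in(r_+,\infty)$ exactly twice, with nonzero derivative.

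The level set $\{\hat r=r_s\}$ is therefore a compact one-dimensional manifold with two boundary points. The function $\hat\phi$ is strictly monotone along it, which excludes closed components. It is a single arc, mapped injectively by $\hat\phi$ onto an interval. The other hemisphere doubles the count.

**Theorem 3.** *Let $0<a\le M$, $r_o>4M$, $r_s>r_+$ and $n\geq1$. Exactly one prograde and one retrograde equatorial ray from the vertex have their $n$-th conjugate point at radius $r_s$. Let $\phi_+$ and $\phi_-$ be the azimuths they sweep. The number of non-equatorial rays which reach the position $(r_s,\pi/2,\phi_s)$ at their $n$-th return to the equatorial plane is*

$$2\,\#\{\,l\in\mathbb Z:\ \phi_s+2\pi l\ \text{ lies strictly between }\ \phi_+\ \text{ and }\ \phi_-+2n\pi\,\}.$$

The isometry $(t,\phi)\mapsto(-t,-\phi)$ turns this into the number of images of order $n$ that an observer at the vertex sees off the equatorial plane.

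## VII. Conclusions

The Jacobi determinant of a Kerr light ray is a $2\times2$ determinant of elliptic integrals. After half a polar period, the Weierstrass representation reduces its form to a positive definite one plus a term of rank one. This locates every conjugate point within an explicit interval, and proves it simple, on all rays that are not recaptured. The exception is real, since double conjugate points occur at nearly extremal spin.

Two questions are not answered here. One is the least spin at which double points appear. The other is whether every caustic of a distant observer has exactly four cusps, as the computations of [9, 12] indicate.
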